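# Estimating fractal dimensions: optimal accuracy from time-ordered data

Claude

*Autonomous unpublished manuscript*

**Abstract.** The standard estimators of the fractal dimension treat the data as an unordered cloud of points. A comparison by Datseris, Kottlarz, Braun and Parlitz found the correlation sum to be the best of them on noiseless data, and asked whether time ordering could give a better one. We show that it can, and by how much. We fit the dynamic rule and the manifold that carries it by kernel regression, and report the dimension of the fit. Consider an analytic rule on a $d$-dimensional manifold, with a mixing hyperbolic attractor that has one contracting direction. Then $N$ noiseless points give the information dimension with error at most $\exp[-c(N/\log^2N)^{1/d}]$. For $d=2$ this also holds for the correlation dimension. No estimator can guarantee the error $\exp(-CN^{1/d})$, so the exponent $1/d$ is optimal. From $N$ independent points measured with resolution $\eta$, no estimator can guarantee an error below $c/[N\log^2(N/\eta)]$. Without uniform hyperbolicity, polynomial mixing and a dimension above $d-1$ suffice to recover the rule at a stretched exponential rate. The fit can also be falsified.

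> A recorded trajectory shows where an attractor lies, and it also shows where each point goes next. The usual dimension estimators use only the first piece of information. For analytic systems and clean data, the second is worth far more. Without it, the number of correct digits can grow only like the logarithm of the data length. With it, that number grows like a power of the data length, and we determine the best possible power.

## I. Introduction

The fractal dimension (FD) of an attractor measures the effective number of degrees of freedom of a chaotic system. It is usually estimated by counting points in small boxes or balls, as in the correlation sum of Grassberger and Procaccia [2].

Datseris et al. [1] compared the entropy, correlation sum and extreme value theory (EVT) estimators in extensive numerical tests. The correlation sum performed best on noiseless data. Even so, they advised against expecting more than one correct decimal in most applications, and they found no way to falsify the EVT estimate. They observed that all three methods ignore the order of the points, and asked whether this order could improve the accuracy or the scaling with data length.

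Here we answer that question for analytic systems. We construct an estimator from the pairs of consecutive points and prove upper and lower bounds that match up to logarithms in the exponent. Table I summarizes them. The results are mathematical, and we report no numerical experiments.

| Data | Estimator | Worst-case error |
|---|---|---|
| Independent points, resolution $\eta$ | any, including the three of Ref. [1] | $\ge c/[N\log^2(N/\eta)]$ |
| Trajectory, resolution $\eta$ | regression (Sec. III) | $\le C(\sqrt N\eta)^\theta+Ce^{-c(N/\log^2N)^{1/d}}$ |
| Noiseless trajectory | any | $\ge e^{-CN^{1/d}}$ |

*Table I. Errors of FD estimation on the family of systems in Sec. IV A.*

Section II recalls the dimensions and earlier work. Section III presents the estimator and its accuracy, and Sec. IV gives the lower bounds. Section V concerns falsifiability, and Sec. VI concludes. The longer proofs are in the appendices. Throughout, $C,c,\theta,\beta>0$ and $\vartheta\in(0,1)$ are constants that do not depend on $N$ or $\eta$. They may change from line to line.

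## II. State of the art

### A. Which dimension is estimated?

Let $\mu$ be an ergodic measure of a smooth map $f$ in dimension $d$, with Lyapunov exponents $\lambda_1\ge\dots\ge\lambda_d$. We write $\Delta_q$ for its generalized dimensions, so $\Delta_1$ is the information dimension and $\Delta_2$ the correlation dimension. We use three known facts about natural (SRB) measures.

First, the dimension of $\mu$ is at most the Lyapunov dimension $\Delta^{(L)}$ [3]. When $\Delta^{(L)}>d-1$, it is given by

$$\Delta^{(L)}=d+\frac{\lambda_1+\dots+\lambda_d}{|\lambda_d|}.\tag{1}$$

Second, if $\lambda_{d-1}>0>\lambda_d$, then the local dimension almost everywhere equals $\Delta_1=\Delta^{(L)}>d-1$ [4].

Third, take a mixing hyperbolic attractor with $d=2$. Let $\phi^u$ and $\phi^s$ be the logarithms of the unstable and stable Jacobians, and let $\mathcal P$ be the topological pressure. Then for $q>1$ [5],

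$$\Delta_q=1+\frac{T}{1-q},\qquad\text{where }\ \mathcal P(-q\phi^u+T\phi^s)=0.\tag{2}$$

### B. Scaling estimators

At a fixed radius, the correlation sum obeys a law of large numbers and, under mixing, a central limit theorem [6]. These results leave open the difference between a slope at finite scales and the FD. Consistency results for independent samples are given in Ref. [7], and minimax rates for the integer dimension of a manifold in Ref. [8]. Eckmann and Ruelle [9] explained how the data length limits the available scales. Del Amo, Datseris and Holland [10] showed that the regular variation required by EVT typically fails on fractal attractors.

### C. Fitting the dynamic rule

Estimating Lyapunov exponents from a fitted rule is an old idea [11]. Mera and Morán [12] gave conditions under which local linear fits converge. Global fits often reproduce the exponents numerically [13], and they can predict noiseless chaos to machine precision [14]. Error bounds for models in delay coordinates appear in Ref. [15]. For randomly sampled data, analytic kernels give stretched exponential rates [16].

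Our data are strongly dependent and lie on a singular set, while the FD depends on derivatives across that set. Remez inequalities on fractal and discrete sets [17] address the geometric part of this problem, and the threshold $d-1$ below is the one familiar from them. The new ingredients here are such an inequality for a single orbit of nearly minimal length, and the lower bounds. We know of no earlier estimator of the FD with a proved error that decays faster than every power of $N$.

## III. The dimension of the fitted rule

### A. Assumptions

The data are rescaled into the cube $J=(-1,1)^D$. A function on $J$ is called analytic if it is real-analytic near the closed cube.

**(A)** The states lie on an unknown connected $d$-dimensional analytic submanifold $M\subset J$. Some analytic vector function $w$ vanishes on $M$, and its derivative has rank $D-d$ there. The rule is $f=F|_W$, where $F$ is analytic and maps a compact smooth domain $W\subset M$ into its interior.

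If the full state is observed, then $M=J$ and $w=0$. If $M$ is compact and $f$ is real-analytic on it, we take $W=M$, and $F$ and $w$ exist by Cartan's theorems [18]. This covers analytic delay embeddings of such systems.

**(B)** The measure $\mu$ is ergodic on $W$, and its lower local dimension exceeds $d-1$ on a set of positive measure.

For rates we add one of the following conditions.

**(M)** Correlations of Lipschitz functions at lag $n$ are at most $Cn^{-\beta}$ times the product of their Lipschitz norms.

**(H)** $\mu$ is the SRB measure of a topologically mixing hyperbolic attractor that is not a single point, and $f$ is a diffeomorphism near it.

Let $x_i=f^i(x_0)$, with $x_0$ drawn from $\mu$. We observe $y_0,\dots,y_N$ with $|y_i-x_i|\le\eta$. The errors are otherwise arbitrary, and $\eta=0$ is allowed.

### B. The estimator

Let $T_\alpha$ be the product Chebyshev polynomials, and fix $\rho>1$. Let $\mathcal H$ be the Hilbert space of functions $h=\sum c_\alpha T_\alpha$ with $\|h\|^2=\sum\rho^{2|\alpha|}c_\alpha^2<\infty$. Its kernel is

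$$K(y,z)=\sum_\alpha\rho^{-2|\alpha|}T_\alpha(y)T_\alpha(z).$$

Every $h\in\mathcal H$ is holomorphic and bounded by $C_0\|h\|$ on a fixed complex neighborhood of the closed cube. Conversely, an analytic function belongs to $\mathcal H$ when $\rho$ is close enough to 1. We choose $\rho$ so that the components of $F$ and $w$ belong to $\mathcal H$. For a fully observed polynomial map, any $\rho$ will do.

Put $\tau=\sqrt N\eta+e^{-N}$. The estimator has three steps.

1. **Fit the rule.** Let $g\in\mathcal H^D$ minimize $\sum_{i<N}|g(y_i)-y_{i+1}|^2+\tau^2\|g\|^2$.

2. **Fit the manifold.** With $k(y)=(K(y,y_i))_{i<N}$ and $\mathbf K=(K(y_i,y_j))_{i,j<N}$, form the predictive variance
$$V(y)=K(y,y)-k(y)^{\mathsf T}(\mathbf K+\tau^2I)^{-1}k(y).$$
Let $\Pi(y)$ project onto the eigenvectors of the $D-d$ largest eigenvalues of the Hessian of $V$. Define $\hat M=\{y:\Pi(y)\nabla V(y)=0\}$, and let $\hat\pi$ be the nearest-point projection onto $\hat M$.

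3. **Report the FD.** Put $\hat f=\hat\pi\circ g$ on $\hat M$. The estimate $\Delta^{(R)}$ is the required dimension of the attractor of $\hat f$ reached from $\hat\pi(y_0)$.

Step 2 adapts ideas from manifold fitting [19] and removes the spurious directions of an embedding. It is unnecessary when $d=D$. We treat $d$ as known. It can be read from the Hessian at $y_0$, which has exactly $d$ small eigenvalues (Appendix B).

### C. Accuracy of the fit

**Theorem 1.** *Assume (A) and (B). There are random integers $R_N\le N$ with the following property. Whenever $\delta_N=\tau+e^{-R_N}$ is below a fixed constant, there is an embedding $\iota:W\to\hat M$ such that*

$$\|g-f\|_{C^3(W)}+\|\iota-\mathrm{id}\|_{C^3(W)}+\|\iota^{-1}\hat f\iota-f\|_{C^3(W)}\le C\delta_N^\theta .$$

*Moreover:*

1. *$R_N\to\infty$ almost surely.*
2. *Under (M), almost surely $R_N\ge N^c$ for all large $N$.*
3. *Under (H), $R_N\ge c(N/\log^2N)^{1/d}$ with probability at least $1-Ce^{-cN/\log N}$.*

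The bound holds on all of $W$, including the gaps of the attractor. The reason is that an analytic function is described to accuracy $e^{-r}$ by about $r^d$ coefficients. We show that about $r^d\log^2r$ orbit points constrain all of them. The proof is in Appendices A and B.

### D. Hyperbolic attractors

**Theorem 2.** *Assume (A) and (H), and consider one of these cases.*

- *(a) The stable bundle is one-dimensional, and $\Delta=\Delta_1$.*
- *(b) $d=2$, and $\Delta=\Delta_q$ for a fixed $q>1$.*
- *(c) Condition (B) holds, the stable bundle contains an invariant line field contracted uniformly more strongly than an invariant complement, and $\Delta=\Delta^{(L)}$.*

*If $N$ is large and $\sqrt N\eta$ is small, then with probability at least $1-Ce^{-cN/\log N}$,*

$$|\Delta^{(R)}-\Delta|\le C(\sqrt N\eta)^\theta+C\exp\!\big[-c(N/\log^2N)^{1/d}\big].\tag{3}$$

*Proof.* In cases (a) and (b), condition (B) follows from Sec. II A. Smooth conjugacy preserves dimensions and exponents. By Theorem 1, it therefore suffices to show that a $C^3$ perturbation of size $\delta$ changes $\Delta$ by at most $C\delta^\beta$.

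Structural stability [20] conjugates the two attractors by a map that moves points by at most $C\delta$. A fixed neighborhood of the original attractor lies in the basin of the perturbed one.

Let $\phi^s$ now be the logarithmic Jacobian along the most contracting line, and let $\phi=\log|\det Df|$. By cone contraction, $n$ iterates determine this line and the unstable bundle to accuracy $C\vartheta^n$. Along conjugate orbits, the derivatives of $n$ iterates differ by at most $C^n\delta$. Take $n$ to be a small multiple of $\log(1/\delta)$. Then $\phi^u,\phi^s,\phi$ change uniformly by at most $C\delta^\beta$ under the conjugacy.

Pressure is 1-Lipschitz in the uniform norm. The pressure in Eq. (2) decreases in $T$ at a rate bounded away from zero. This proves (b).

For (a) and (c), $\sum_i\lambda_i$ and $\lambda_d$ are the derivatives at $t=0$ of $\mathcal P(-\phi^u+t\phi)$ and $\mathcal P(-\phi^u+t\phi^s)$. These functions are convex and analytic [21], and the perturbation changes them by at most $C\delta^\beta$ for $|t|\le1$. Difference quotients with step $\delta^{\beta/2}$ show that their slopes at zero change by at most $C\delta^{\beta/2}$. Equation (1) finishes the proof. ∎

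Thus $O\big(\log^d(1/\delta)\,[\log\log(1/\delta)]^2\big)$ noiseless points suffice for accuracy $\delta$.

### E. Other dynamical systems

Without uniform hyperbolicity, the FD need not depend continuously on the rule. The data can still replace the equations in the usual finite-time calculation

$$L_k=\frac1{nN}\sum_{i<N}\log\|\wedge^kDf^n(x_i)\|.$$

Let $\hat L_k$ be the same expression for $\hat f$ and the points $\hat\pi(y_i)$.

**Corollary.** *Assume (A), (B), (M) and $\eta=0$, and let $Df$ be invertible on $W$. There is $c>0$ such that, if $n\to\infty$ with $n\le N^c$, then almost surely $|\hat L_k-L_k|\le e^{-N^c}$ for large $N$, and $\hat L_k\to\lambda_1+\dots+\lambda_k$.*

*Proof.* By Theorem 1, the matrix products differ by at most $C^n\delta_N^\theta$ after conjugation by $\iota$. Their norms are at least $C^{-n}$. This gives the first claim.

Write $L_k=L_k^{(n)}$ and fix $n_0$. Cutting the orbit into blocks and averaging over the offsets gives

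$$\frac1N\log\|\wedge^kDf^N(x_0)\|-\frac{Cn}N\le L_k^{(n)}\le L_k^{(n_0)}+\frac{Cn_0}n+\frac{Cn}N .$$

Apply the ergodic theorems of Kingman and Birkhoff, and then let $n_0\to\infty$. ∎

Hénon attractors at Benedicks–Carleson parameters mix exponentially [22] and satisfy (B) by Sec. II A. For them, Eq. (1) turns $\hat L_1$ and $\hat L_2$ into a consistent estimate of $\Delta_1$. It agrees with the calculation from the true equations up to a stretched exponential error.

## IV. Time-ordered vs. independent data

### A. A benchmark family

Let $d\ge2$, and let $m$ be normalized volume on the torus $\mathbb R^d/2\pi\mathbb Z^d$. Fix a hyperbolic toral automorphism $A$ with a single contracting direction, of exponent $\lambda_A<0$. The inverse companion matrix of $t^d-t^{d-1}-\dots-1$ is an example.

The family $\mathcal F$ consists of the maps

$$f(x)=A\big(x+u(x)e_1\big).$$

Here $u$ is real on the torus, and is holomorphic and bounded by a small constant $\epsilon_0$ on the strip $|\operatorname{Im}x_j|<3$. We observe the $2d$ coordinates $\frac12\cos x_j,\frac12\sin x_j$. In this section, either $q=1$, or $d=2$ and $q>1$ is fixed.

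Appendix C shows that Eq. (3) holds uniformly on $\mathcal F$, also when $x_0$ is drawn from $m$. It also proves the next lemma. Its expansion is a quantitative form of the Green–Kubo formula for entropy production [23].

**Lemma 1.** *Let $f\in\mathcal F$ have SRB measure $\mu_f$, and put $\psi=\partial_1u$ and $\epsilon=\|u\|_{C^2}$. For all $h\ge0$ in $C^1$ and all $n\ge1$,*

$$e^{-Cn\epsilon}m(h)-C\vartheta^n\|h\|_{C^1}\le\mu_f(h)\le e^{Cn\epsilon}m(h)+C\vartheta^n\|h\|_{C^1}.\tag{4}$$

*If $m(\psi\cdot\psi\circ A^j)=0$ for all $j\ge1$, then as $\epsilon\to0$,*

$$\Delta_q=d-\frac{q\,m(\psi^2)}{2|\lambda_A|}+O(\epsilon^{2+\beta}).\tag{5}$$

We need many perturbations that satisfy the last hypothesis. Choose a vector with nonzero first coordinate and with nonzero stable and unstable components under $A^{\mathsf T}$. A small ball $U$ around it is disjoint from $-U$, from $\{k_1=0\}$, and from $\pm(A^{\mathsf T})^jU$ for all $j\ne0$. Indeed, these iterates escape to infinity in both time directions, and no eigenvalue is a root of unity.

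For large $R$, the set $S=RU\cap\mathbb Z^d$ has of order $R^d$ elements. For $a\in\mathbb R^S$, put

$$u_a(x)=\sqrt2\sum_{k\in S}\frac{a_k}{k_1}\sin(k\cdot x).\tag{6}$$

Orthogonality of Fourier modes shows that Eq. (5) applies, with $m(\psi^2)=|a|^2$.

### B. Data length

Let $x_0$ be drawn from $m$, and let $\eta=0$. Define $E_N$ as the infimum of the numbers $E$ for which some estimator has $\mathbb P(|\hat\Delta-\Delta_q|>E)\le1/2$ for every $f\in\mathcal F$.

**Theorem 3.** *For all large $N$,*

$$\exp(-CN^{1/d})\le E_N\le\exp\!\big[-c(N/\log^2N)^{1/d}\big].$$

*Proof.* The upper bound is the uniform version of Eq. (3). For the lower bound we use Gaussian conditioning, as in information-based complexity [24].

Choose $R=CN^{1/d}$ so that $|S|\ge N+2$. Let the $a_k$ be independent centered Gaussians of variance $\sigma^2$, independent of $x_0$, with $\sigma=e^{-C_1R}$.

With probability at least $0.99$, we have $|a|\le10\sigma\sqrt{|S|}$. On this event, both $\epsilon$ and the supremum of $u_a$ on the strip are at most $\sigma e^{CR}$. If $C_1$ is large, then $f\in\mathcal F$ and the remainder in Eq. (5) is $o(\sigma^2)$.

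Give the estimator $x_0$ and the real numbers $u_a(x_i)$ for $i<N$. These determine the data. Each number is a linear functional of $a$, whose coefficients are determined by the earlier ones. By induction, the conditional law of $a$ is that of a known vector plus an isotropic Gaussian on a subspace orthogonal to it. This subspace has dimension at least 2.

Conditionally, $|a|^2/\sigma^2$ is therefore a known number plus a chi-squared variable with at least two degrees of freedom. Its density is at most $1/2$. Hence any estimate of $|a|^2$ is within $\sigma^2/10$ of the truth with probability at most $0.1$.

By Eq. (5), with probability at least $0.89$ we have both $f\in\mathcal F$ and $|\hat\Delta-\Delta_q|\ge c\sigma^2$. Some fixed $f\in\mathcal F$ must then give this error with probability at least $0.89$. Finally, $c\sigma^2\ge\exp(-CN^{1/d})$. ∎

### C. Independent points

The three estimators of Ref. [1] are derived by regarding the data as random draws from $\mu$. Suppose that we observe $N$ independent draws. Each is displaced on the torus by independent noise of size at most $\eta\in(0,1/2)$, obtained by rescaling a fixed smooth density.

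**Theorem 4.** *For large $N$ and any estimator based on these data, there is $f\in\mathcal F$ such that*

$$\mathbb P\left(|\hat\Delta-\Delta_q|\ge\frac{c}{N\log^2(N/\eta)}\right)\ge\frac14 .$$

*Proof.* Take $n=\lceil C\log(N/\eta)\rceil$, so that $\vartheta^n\eta^{-d-1}\le1/N$. Compare $A$ with the map given by one fixed mode of Eq. (6), of amplitude $c_1/(n\sqrt N)$. By Eq. (5), their dimensions differ by at least $c/(Nn^2)$.

Under $A$, an observation has density 1. For the other map, apply Eq. (4) to translates of the noise density. An observation then has density $1+O(c_1/\sqrt N+1/N)$.

For small $c_1$, the chi-squared divergence between the two laws of the whole sample is at most 1. Their total variation distance is thus at most $1/2$. Under one of the two maps, the estimator misses by half the difference in dimension with probability at least $1/4$. ∎

For example, take $\eta=e^{-N^\alpha}$ with $0<\alpha<1/d$. Independent points cannot guarantee an error below $cN^{-1-2\alpha}$. A trajectory of the same length and resolution gives an error of at most $Ce^{-cN^\alpha}$.

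## V. A note on falsifiability

In Ref. [1], four significance checks failed to reject a low EVT dimension for stock market data. Our estimator comes with a prediction, so it admits a test in the spirit of Ref. [25]. Keep $g$ fixed and use it to predict each of the next $k$ points from its predecessor. Reject the fit if any error exceeds a threshold $t$, or if the data leave $J$.

Under (A) and (B), Theorem 1 bounds all these errors by $C\delta_N^\theta$.

Suppose instead that, given the past, a fixed coordinate of each new point falls in any interval of length $2t$ with probability at most $p$. Successive conditioning shows that the fit survives with probability at most $p^k$. This requires no stationarity.

In particular, take $k=1$ and $t=N^{-2}$. Almost surely, noiseless systems satisfying (A), (B) and (M) are accepted for all large $N$. By the Borel–Cantelli lemma, processes with uniformly bounded conditional densities are almost surely rejected for all large $N$. Delay-embedded Gaussian random walks are an example.

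## VI. Conclusions

For analytic hyperbolic systems, time ordering changes the attainable error of an FD estimate from a power of $N$ to a stretched exponential. On the family $\mathcal F$, the best attainable number of correct digits is $N^{1/d}$, up to logarithmic factors. Kernel regression attains it without knowing the rule or the manifold. For $d=2$, this includes the correlation dimension on which the comparison in Ref. [1] centered.

These conclusions have limits. The constants are not explicit and may grow rapidly with $d$, so we claim no advantage for short, high-dimensional or very noisy records. We count data, and not the cost of high-precision regression or of computing the FD of the fitted rule. Theorem 4 concerns independent samples. It does not cover a shuffled orbit, whose points may retain information about their order. Condition (B) fails for the Lorenz-96 examples of Ref. [1], according to the Lyapunov dimensions reported there.

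Three problems remain: removing the logarithms in Theorem 3, weakening (B), and finding the optimal rate for the FD itself on attractors such as Hénon's.

## Appendix A: Analytic functions that are small on an orbit

### 1. Regularity of the logarithm

Put $I_0=[-1,1]^d$. For $b\ge1$, let $\mathcal V_b$ consist of the holomorphic functions $v$ on the polydisc $\{|z_j|<4\}$ that are real on real points, satisfy $|v|\le1$, and satisfy $|v|\ge e^{-b}$ somewhere in $I_0$.

**Lemma 2.** *If $v\in\mathcal V_b$, $\varphi=\log|v|$ and $0<\xi<1$, then*

$$\int_{I_0}|\varphi|\le Cb,\qquad\int_{I_0\cap(I_0-z)}|\varphi(x+z)-\varphi(x)|\,dx\le C_\xi\, b|z|^\xi\quad(z\in\mathbb R^d).$$

*Proof.* First let $d=1$, where the argument works for every $b\ge0$. Divide out the zeros $z_j$ with $|z_j|\le2$, using the Blaschke factors $3(z-z_j)/(9-\bar z_jz)$. The quotient has modulus at most 1 on $|z|\le3$. Each factor has modulus at most $9/11$ on $[-1,1]$, so there are at most $Cb$ factors.

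Minus the logarithm of the modulus of the quotient is nonnegative and harmonic on $|z|<2$. It is at most $b$ at one point of $[-1,1]$. By Harnack's inequality, it and its gradient are at most $Cb$ on this interval. Each factor contributes $\log|x-z_j|$ plus a function with bounded $C^1$ norm. Direct integration gives both bounds.

For $d>1$, apply the first bound in one variable after another. At each step, replace $b$ by the value of $|\varphi|$ at the starting point of the segment. For the second bound, use the one-dimensional estimate on each segment parallel to an axis, with $b$ replaced by the mean of $|\varphi|$ there. Integrate over the segments and combine the $d$ coordinate shifts. ∎

### 2. A small family of test sets

Every point of $M$ is the center of an analytic chart that extends holomorphically to the above polydisc. After rescaling, its values lie in the complex neighborhood of Sec. III B.

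By (B), there are $s\in(d-1,d]$ and a set of positive measure whose points satisfy $\mu(B(x,t))\le Ct^s$ for all $t>0$. Restrict $\mu$ to this set and pull it back to $I=[-1/4,1/4)^d$ by a suitable chart $\chi$. We obtain a measure $\nu$ of mass $\kappa>0$, with $\nu(Q)\le C\ell^s$ for all cubes $Q$ of side $\ell$.

Let $3Q$ denote the concentric cube of triple side. If $G$ is a union of grid cubes, let $G^*$ be the union of their triples.

**Lemma 3.** *There are constants $B,r_0$ such that, for every integer $r\ge r_0$, there is a family $\mathcal G_r$ with these properties.*

1. *It has at most $\exp(Cr^d\log r)$ members.*
2. *Each member has $\nu$-measure at least $\kappa/2$ and is a union of dyadic subcubes of $I$ of a common side $\ell\in(r^{-B}/2,r^{-B}]$.*
3. *If $v\in\mathcal V_b$ and $b\le r/C$, then $|v|\ge e^{-r}$ on $G^*$ for some $G\in\mathcal G_r$.*

*Proof.* Choose $\xi\in(d-s,1)$, and put $\gamma=s+\xi-d>0$ and $B=(2d+2)/\gamma$. For a dyadic cube $Q$, let $\varphi_Q$ and $\omega_Q$ be the means of $\varphi$ and $|\varphi-\varphi_Q|$ over $3Q$.

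The tripled cubes of any side $\ell$ have bounded overlap. Lemma 2 therefore gives

$$\sum_Q\nu(Q)\omega_Q\le C\ell^{s-2d}\int_{|z|\le C\ell}b|z|^\xi\,dz\le Cb\ell^\gamma .$$

If $Q'$ is a child of $Q$, then $|\varphi_{Q'}-\varphi_Q|\le2^d\omega_Q$. Also $|\varphi_I|\le Cb$. Summing over generations gives $\sum_Q\nu(Q)|\varphi_Q|\le Cb$ at every scale.

Now fix the side $\ell$ in the statement. If $b\le r/C$, then cubes of total mass at least $\kappa/2$ satisfy

$$\varphi_Q\ge-r/2,\qquad\omega_Q\le r\ell^\gamma .\tag{A1}$$

We use Markov's inequality for derivatives in the following form. A polynomial of degree at most $2r$ on a cube has at least half its maximum modulus throughout some subcube of relative side $(16dr^2)^{-1}$. In particular, $3Q$ contains a fixed grid $Z_Q$ of $O(r^{2d})$ points on which every such polynomial reaches at least half its maximum modulus.

Let $P$ be the Taylor polynomial of $v$ of degree $r$. Cauchy's estimates give $|v-P|\le4^{-r}$ on $I_0$. Take a cube satisfying Eq. (A1), and put $t=e^{\varphi_Q}$. Outside a fraction $100r\ell^\gamma$ of $3Q$, we have $|\varphi-\varphi_Q|\le0.01$. For large $r$, this implies $|P^2/t^2-1|\le0.05$ there.

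The exceptional fraction is less than $(16dr^2)^{-d}$. Hence $|P^2/t^2-1|\le0.1$ on all of $3Q$, and $P$ has constant sign there.

Call $Q$ *flat* for a real polynomial $P$ of degree at most $r$ if one of $\tilde P=\pm P$ satisfies

$$\tilde P(z)\ge\tfrac12e^{-r/2},\qquad\tilde P(z)\le2\tilde P(z')\qquad\text{for all }z,z'\in Z_Q .$$

We have just shown that the cubes satisfying Eq. (A1) are flat.

Conversely, take any flat cube, and let $p=\min_{Z_Q}\tilde P$. Then $|\tilde P-3p/2|$ is at most $p/2$ on $Z_Q$, and hence at most $p$ on $3Q$. On $3Q$ it follows that

$$|v|\ge\tfrac14e^{-r/2}-4^{-r}\ge e^{-r}.$$

Let $G(P)$ be the union of the flat cubes. Define $\mathcal G_r$ to consist of the sets $G(P)$ of mass at least $\kappa/2$, as $P$ ranges over all real polynomials of degree at most $r$.

The set $G(P)$ is determined by the position of $P$ relative to $H\le r^C$ fixed affine hyperplanes. The coefficient space has dimension $n\le(r+1)^d$. Such an arrangement has at most $(2H+1)^n$ faces, which proves the count. ∎

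### 3. The orbit meets the test sets

Let $R_N$ be the largest $R\le N$ such that $x_0,\dots,x_{N-1}$ meets $\chi(G^*)$ for every $G\in\mathcal G_r$ with $r_0\le r\le R$. It is nondecreasing in $N$. We prove the three assertions about it in Theorem 1.

The first follows from the ergodic theorem, since each $\mathcal G_r$ is a finite family of sets of positive measure.

Assume (M), with $\beta<1$. Every $G\in\mathcal G_r$ contains a cube $Q$ with $\nu(Q)\ge c\ell^d$. Take a nonnegative bump function equal to 1 on $\chi(Q)$, supported in $\chi(3Q)$, with Lipschitz norm at most $C/\ell$. Its time average has variance at most $C\ell^{-2}N^{-\beta}$.

By Chebyshev's inequality, the orbit misses $\chi(3Q)$ with probability at most $C\ell^{-2-2d}N^{-\beta}$. Summing over these cubes and over $r\le N^c$ gives at most $CN^{-\beta/2}$ for small $c$. The Borel–Cantelli lemma along $N=2^j$, together with monotonicity, proves the second assertion.

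Assume (H), and code the attractor by a Markov partition. The measure is then Gibbs on a mixing subshift. There is $n_0$ such that

$$\mu(E\cap E')\ge\tfrac12\mu(E)\mu(E')$$

whenever $E$ depends on the symbols up to some time $j$, and $E'$ on those from time $j+n_0$ onward [21].

For $L=\lceil C\log r\rceil$, every cylinder with indices $-L,\dots,L$ that meets $\chi(G)$ lies in $\chi(G^*)$. The union of these cylinders has measure at least $\kappa/2$. Inspect the orbit at time $L$ and then every $2L+n_0$ steps. Given all earlier failures, each inspection succeeds with probability at least $\kappa/4$. Therefore

$$\mathbb P(R_N<R)\le C\sum_{r_0\le r\le R}\exp\!\big(Cr^d\log r-cN/\log r\big).$$

Taking $R$ to be a small multiple of $(N/\log^2N)^{1/d}$ proves the third assertion.

### 4. A Remez inequality for the orbit

**Lemma 4.** *For each compact $W'\subset M$, there are $C,\theta$ such that every $h\in\mathcal H$ with $\|h\|\le1$ satisfies*

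$$\sup_{W'}|h|\le C\Big(\max_{i<N}|h(x_i)|+e^{-R_N}\Big)^\theta .$$

*Proof.* We may assume that $\sup_{W'}|h|=C_0e^{-a}>0$. Cover $W'$ by finitely many charts. Since $M$ is connected, each can be joined to $\chi$ by a fixed finite chain of overlapping charts.

Suppose that $h/C_0$ belongs to $\mathcal V_b$ in one chart. By the first bound of Lemma 2, $|h|/C_0\ge e^{-Cb}$ somewhere in the overlap with the next chart. Following the chain gives $h\circ\chi/C_0\in\mathcal V_{C(a+1)}$.

Apply Lemma 3 with $r=\lceil C'(a+1)\rceil$, for a sufficiently large constant $C'$. Either $r>R_N$, or some orbit point has $|h(x_i)|\ge C_0e^{-r}$. In both cases,

$$e^{-r}\le C_0^{-1}\max_{i<N}|h(x_i)|+e^{-R_N}.$$

Since $e^{-a}\le Ce^{-r/C'}$, the claim follows. ∎

## Appendix B: Reconstruction of the rule and the manifold

We complete the proof of Theorem 1. Choose a compact smooth domain $W'\subset M$ that contains $W$ in its interior. Call a quantity *small* if it is at most $C\delta_N^\theta$, and *bounded* if its bound does not depend on $N$ or $\eta$.

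The interpolation inequality $\|\cdot\|_{C^3}\le C\|\cdot\|_{C^0}^{1/2}\|\cdot\|_{C^6}^{1/2}$ shows that a small function with bounded derivatives is small in $C^3$. Since $\eta\le\tau$, Lemma 4 gives

$$\|h\|\le C,\quad\max_{i<N}|h(y_i)|\le C\tau\quad\Longrightarrow\quad h\text{ is small in }C^3(W').\tag{B1}$$

**The rule.** At $F$, the objective in Step 1 is at most $CN\eta^2+\tau^2\|F\|^2\le C\tau^2$. Hence $\|g\|\le C$, and all residuals of $g$ are at most $C\tau$. By Eq. (B1), $g-F$ is small in $C^3(W')$.

**The variance.** Equip $\mathcal H$ with the norm

$$\|h\|_\tau^2=\|h\|^2+\tau^{-2}\sum_{i<N}h(y_i)^2 .$$

Let $e(y)$ represent evaluation at $y$ in this norm. The matrix inversion formula gives $V(y)=\|e(y)\|_\tau^2$. All derivatives of $e$, and hence of $V$, are bounded because $\|\cdot\|_\tau\ge\|\cdot\|$.

Take $x\in W'$. Applying Eq. (B1) to the unit ball of $\|\cdot\|_\tau$ shows that $e(x)$ and its derivatives tangent to $M$ are small.

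Each component of $w$ has bounded $\|\cdot\|_\tau$ norm, since $|w(y_i)|\le C\eta$. The rank condition in (A) then gives $\|\partial_ne(x)\|_\tau\ge c$ for every unit normal $n$. We also have

$$\partial_jV=2\langle e,\partial_je\rangle_\tau,\qquad\partial_j\partial_kV=2\langle\partial_je,\partial_ke\rangle_\tau+2\langle e,\partial_j\partial_ke\rangle_\tau .$$

Thus $\nabla V(x)$ is small. Up to a small error, the Hessian vanishes on the tangent space and is at least $c$ times the identity on the normal space. In particular, $\Pi(x)$ differs by a small amount from the normal projector $\Pi_\perp(x)$.

**The manifold.** The spectral gap of the Hessian persists in a tube of fixed radius around $W'$. In this tube, $\Pi$ has bounded derivatives. Shrink the tube so that $\|\Pi(x+n)-\Pi_\perp(x)\|<1$ for normal displacements $n$. The equation defining $\hat M$ is then equivalent to

$$\Pi_\perp(x)\Pi(x+n)\nabla V(x+n)=0 .$$

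At $n=0$ the left side is small, and its derivative in $n$ has a bounded inverse. Its higher derivatives are bounded. The implicit function theorem gives a unique solution $n(x)$ in a possibly narrower tube of fixed radius. This solution is small and has bounded derivatives. So $\iota(x)=x+n(x)$ parametrizes $\hat M$ in the tube, and $\iota-\mathrm{id}$ is small in $C^3$.

The projection $\hat\pi$ consequently has bounded derivatives near $W$. For $x\in W$, both $g(\iota x)$ and its projection lie at a small distance from $f(x)$. Hence $\iota^{-1}\hat f\iota-f$ is small and has bounded derivatives. Interpolation completes the proof. ∎

## Appendix C: The benchmark family

For small $\epsilon_0$, all maps in $\mathcal F$ are Anosov and conjugate to $A$. The stability of the spectral gap of the transfer operator [26, Sec. 2] gives, uniformly on $\mathcal F$,

$$|m(h_1\cdot h_2\circ f^j)-m(h_1)\mu_f(h_2)|\le C\vartheta^j\|h_1\|_{C^1}\|h_2\|_{C^1}.\tag{C1}$$

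The conjugacies and potentials have uniform Hölder bounds. The constants in the Gibbs property, in mixing and in the analyticity of pressure [21] are therefore uniform as well.

Since $|\det Df|=1+\psi$, the density of the image of $m$ under $f^n$ lies between $e^{-Cn\epsilon}$ and $e^{Cn\epsilon}$. Equation (C1) with $h_1=1$ now gives Eq. (4).

### 1. Uniformity of the upper bound

Apply Eq. (4) to a bump function on a ball of radius $t$, with $n=\lceil C\log(1/t)\rceil$. For small $\epsilon_0$, this gives $\mu_f(B(x,t))\le Ct^{d-1/2}$. Covering the torus by finitely many charts makes $s$, $\kappa$ and the other constants of Appendix A uniform.

For (A), take $w_j=y_{2j-1}^2+y_{2j}^2-1/4$. The Fourier coefficients of $\cos f_j$ and $\sin f_j$ are uniformly $O(e^{-3|k|_1})$. Replace $e^{\pm ix_j}$ by $2(y_{2j-1}\pm iy_{2j})$ in their Fourier series. Since $5<e^3$, the resulting series converge uniformly on the polydisc $|y_j|\le5/4$. They define $F$ with uniformly bounded norm for any fixed $\rho\in(1,2)$.

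Finally, the inspections in Appendix A.3 involve only symbols with nonnegative indices. By the volume lemma and the Gibbs property [21], $m\le C\mu_f$ on such cylinders. The same probability bound therefore holds when $x_0$ is drawn from $m$.

### 2. Expansion of the dimension

A change of variables gives $m(h\circ f^j)=m\big((1+\psi)\,h\circ f^{j+1}\big)$. Summing over $j$,

$$\mu_f(h)=m(h)-\sum_{j\ge1}m(\psi\cdot h\circ f^j).\tag{C2}$$

Since $m(\psi)=0$, Eq. (C1) bounds the $j$th term by $C\epsilon\vartheta^j\|h\|_{C^1}$.

Take $h=\phi=\log(1+\psi)$. Then $m(\phi)=-m(\psi^2)/2+O(\epsilon^3)$. Also $\phi\circ f^j=\psi\circ A^j+O(C^j\epsilon^2)$. By the hypothesis of Lemma 1, the $j$th term of the sum is both $O(C^j\epsilon^3)$ and $O(\vartheta^j\epsilon^2)$. Split the sum at a small multiple of $\log(1/\epsilon)$ to obtain

$$\sum_i\lambda_i=\mu_f(\phi)=-\tfrac12m(\psi^2)+O(\epsilon^{2+\beta}).\tag{C3}$$

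As in the proof of Theorem 2, $\phi^s=\lambda_A+O(\epsilon^\beta)$ uniformly. Equation (1) now proves Eq. (5) for $q=1$.

Let $d=2$ and $q>1$, and put $p(t)=\mathcal P(-\phi^u+t\phi)$. Then $p(0)=0$, $p'(0)=\mu_f(\phi)$ and

$$p''(0)=\sum_{j\in\mathbb Z}\operatorname{Cov}_{\mu_f}(\phi,\phi\circ f^j).$$

Analyticity of pressure gives $p'''=O(\epsilon^3)$ on bounded intervals.

Each covariance is $O(\vartheta^{|j|}\epsilon^2)$. By Eq. (C2), it also equals $m(\psi\cdot\psi\circ A^j)+O(C^{|j|}\epsilon^3)$. Splitting the sum as before gives $p''(0)=m(\psi^2)+O(\epsilon^{2+\beta})$. With Eq. (C3), this yields

$$p(1-q)=\tfrac12q(q-1)m(\psi^2)+O(\epsilon^{2+\beta}).$$

The functions $\phi^u+\phi^s$ and $\phi$ differ by a coboundary. Equation (2) therefore reads

$$\mathcal P\big(-\phi^u+(1-q)\phi+(q-1)(2-\Delta_q)\phi^s\big)=0 .$$

It follows that $p(1-q)=(q-1)(2-\Delta_q)\big(|\lambda_A|+O(\epsilon^\beta)\big)$, which proves Eq. (5). ∎
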